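\documentstyle[12pt]{article}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Obs}[Thm]{Observation}

\newcommand{\osc}{{\rm osc}}
\newcommand{\T}{{\cal T}}
\newcommand{\Tb}{\overline{\cal T}}
\newcommand{\cat}{{}^{\frown}}
\def \N{{\rm I\kern-2.9pt{\rm N}}}

\begin{document}

\title{Arbitrary Distortion Without Biorthogonal Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
A separable Banach space is constructed which is arbitrarily distortable but
not sequentially arbitrarily distortable, and which has no asymptotic
biorthogonal system with small constant. On this space, a seminorm which is
dominated by the norm and is large somewhere in every subspace must be bounded
below on an entire subspace. Spaces with the latter property can also be
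saturated by $\ell_2$, or by subspaces of any regular mixed Tsirelson space.

\section{Introduction} \label{S:intro}
An equivalent norm $|\cdot|$ on a Banach space $X$ is said to
$\lambda$-distort $X$ if for every infinite dimensional subspace $Y$,
\begin{equation} \label{E:dist}
\sup \{ \frac{|y|}{|z|} : y,z \in Y, \ \|y\|=\|z\|=1 \} \geq \lambda .
\end{equation}
$X$ is arbitrarily distortable if such a norm exists for every $\lambda$. The
first example was Schlumprecht's space \cite{S}. Gowers and Maurey \cite{GM}
isolated a stronger feature of that space. It has asymptotic biorthogonal
systems: sequences of subsets of the sphere, each meeting every subspace and
each normed by functionals which almost vanish on the other sets. Odell and
Schlumprecht \cite{OS} called a space sequentially arbitrarily distortable if it
has such a system with errors tending to zero (the definitions are in
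section~\ref{S:prel}), and they solved the distortion problem by proving that
Hilbert space has this property. It is the stronger property which yields
renormings without good unconditional basic sequences \cite{GM}, and renormings
in which a prescribed finite monotone basis appears in every subspace \cite{OS}.

\bigskip
\noindent
Other proofs of arbitrary distortion do not exhibit biorthogonal sets. Milman
and Tomczak-Jaegermann \cite{MT} and Tomczak-Jaegermann \cite{T} argue by
stabilization. Androulakis and Odell \cite{AO}, working with the mixed Tsirelson
spaces of Argyros and Deliyanni \cite{AD}, compare the asymptotic $\ell_1$
constants of two norms. This raises the question of whether an arbitrarily
distortable space must nevertheless be sequentially arbitrarily distortable. We
have found no counterexample in the literature (see \cite{DLT} for related
problems, and \cite{FL} for distortion under orthogonality conditions of a
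different kind). In section~\ref{S:space} we construct a separable one. It fails
even the weakest one-sided form of biorthogonality: functionals which norm one
asymptotic set cannot be small on another. The result concerns the space itself.
We do not settle whether every arbitrarily distortable space has a sequentially
arbitrarily distortable {\em subspace}.

\bigskip
\noindent
The example is built from copies of a fixed space $U$, placed at the nodes and
along the branches of a tree. Given one unit vector from each node, we can steer
a branch so that a subspace of its copy of $U$ is approximated by bounded
combinations of the given vectors. This rules out biorthogonality. We then show
that the space is saturated by subspaces of $U$. In section~\ref{S:crit} we
prove that, for a space $U$ of Beanland, Freeman and Motakis \cite{BFM}, this
saturation alone implies arbitrary distortability.

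\bigskip
\noindent
The norm is defined by the interpolation method of \cite{DFJP}.
Theorem~\ref{T:thin} is a thinness result of the kind proved in \cite{AF} and,
for trees, in \cite{ADo}. The way the copies of $U$ are attached to the nodes
was suggested by the twisted sums in \cite{A}, \cite{JL} and \cite{CCKY}.

\section{Preliminaries} \label{S:prel}
Scalars are real, and {\em subspace}\/ means closed infinite dimensional
subspace. $B_X$ and $S_X$ are the unit ball and the unit sphere of $X$. If
$a=\sum a(i)e_i$ with respect to a basis $(e_i)$, then
$Ea=\sum_{i\in E}a(i)e_i$. Intervals in $\N$ are finite. A set $A\subseteq S_X$
is {\em asymptotic}\/ if it has distance zero from $S_Y$ for every subspace $Y$.

\begin{Def} {\rm \cite{GM}}
Sets $A_n\subseteq S_X$ and $A_n^*\subseteq B_{X^*}$ $(n\in\N)$ form an
asymptotic biorthogonal system with constant $\delta$ if each $A_n$ is
asymptotic, for each $x\in A_n$ some $x^*\in A_n^*$ has $x^*(x)>1-\delta$, and
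$|x^*(x)|<\delta$ whenever $x^*\in A_n^*$, $x\in A_m$ and $m\neq n$.
\end{Def}

\begin{Def} \label{D:seq} {\rm \cite{OS}}
$X$ is sequentially arbitrarily distortable if there are equivalent norms
$|\cdot|_i\leq\|\cdot\|$ and numbers $\varepsilon_i\searrow0$ such that, for each
$j$, every subspace contains a vector $y$ with $|y|_j=1$ and
$|y|_i\leq\varepsilon_{\min(i,j)}$ for all $i\neq j$.
\end{Def}

\noindent
This property implies arbitrary distortability \cite{OS}. Both are invariant
under isomorphisms.

\bigskip
\noindent
For $1\leq p\leq\infty$, we say that $\ell_p$ is {\em finitely block
represented}\/ in a basic sequence if for all $n$ and $\varepsilon>0$ it has a
block sequence of length $n$ which is $(1+\varepsilon)$-equivalent to the unit
vector basis of $\ell_p^n$.

\begin{Thm} \label{T:bfm} {\rm \cite{BFM}}
For every nonempty finite set $F\subseteq[1,\infty]$ there is a reflexive space
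with a normalized 1-unconditional basis such that, in each block basis, $\ell_p$
is finitely block represented if and only if $p\in F$.
\end{Thm}

\noindent
We write $U_{1,2}$ for the space obtained from $F=\{1,2\}$.

\bigskip
\noindent
{\em From now on $U$ denotes a space with a normalized 1-unconditional basis
$(e_i)$ in which $\ell_\infty$ is not finitely block represented.} Examples are
$U_{1,2}$, the spaces $\ell_p$ with $p<\infty$, Schlumprecht's space and all
regular mixed Tsirelson spaces.

\begin{Obs} \label{O:M}
For every $\varepsilon>0$ there is a least integer $M(\varepsilon)$ such that no
$a\in B_U$ satisfies $\|Ea\|\geq\varepsilon$ for $M(\varepsilon)$ pairwise
disjoint intervals $E$.
\end{Obs}

\noindent
Otherwise $(e_i)$ would have, for every $n$, a block sequence
$1/\varepsilon$-equivalent to the basis of $\ell_\infty^n$. By James' blocking
argument \cite{J}, $\ell_\infty$ would be finitely block represented. Note that
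$M(\varepsilon)$ increases as $\varepsilon$ decreases.

\begin{Def}
$X$ is $U$-saturated if every subspace of $X$ contains a basic sequence
equivalent to a block basis of $(e_i)$.
\end{Def}

\noindent
Equivalently, every subspace of $X$ has a further subspace which embeds into
$U$. We use the usual perturbation results for basic sequences, and the fact
that a finite sum of strictly singular operators is strictly singular
\cite{LT}.

\section{A criterion for arbitrary distortion} \label{S:crit}
By \cite{MT}, a $U_{1,2}$-saturated space has an arbitrarily distortable
subspace. We need the conclusion for the whole space, although the isomorphisms
onto block bases of $U_{1,2}$ come with no uniform bound.

\begin{Thm} \label{T:crit}
Every separable $U_{1,2}$-saturated Banach space is arbitrarily distortable.
\end{Thm}

\noindent
The uniformity comes from James' blocking argument, in the following form.

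\begin{Lem} \label{L:block}
Let $(z_i)$ be equivalent to a block basis of $U_{1,2}$ and let $n\geq2$. There
are block sequences $(x_i)_1^n$ and $(x_i')_1^n$ of $(z_i)$ such that
$\|x_i\|\leq1\leq\|x_i'\|$ for all $i$, and
\[ \|\sum_1^n x_i\|\geq \frac n2, \qquad \|\sum_1^n x_i'\|\leq 2\sqrt n . \]
\end{Lem}

\noindent
{\bf Proof} There is $C$ such that for every $k$ we can find block sequences
$(w_i)$ and $(w_i')$ of $(z_i)$, of length $n^k$, with
$\|w_i\|\leq1\leq\|w_i'\|$, $\|\sum w_i\|\geq n^k/C$ and
$\|\sum w_i'\|\leq Cn^{k/2}$. Take $2^k>C$. For $0\leq j\leq k$ divide
$\{1,\ldots,n^k\}$ into consecutive intervals of length $n^j$. Let $\beta_j$ be
the largest of the numbers $\|\sum_{i\in E}w_i\|$, and $\gamma_j$ the smallest
of the numbers $\|\sum_{i\in E}w_i'\|$, as $E$ runs over these intervals.

Since $\beta_0\leq1$ and $\beta_k>(n/2)^k$, we have
$\beta_{j+1}>\frac n2\beta_j$ for some $j<k$. A sum attaining $\beta_{j+1}$
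consists of $n$ sums from level $j$. Dividing these by $\beta_j$ gives $(x_i)$.
In the same way $\gamma_{j+1}<2\sqrt n\,\gamma_j$ for some $j<k$, and this gives
$(x_i')$. \hfill $\Box$

\bigskip
\noindent
{\bf Proof of theorem~\ref{T:crit}} The space embeds into $C[0,1]$. After a
renorming we may therefore regard it as a subspace $X$ of a space $V$ with a
bimonotone basis. As in \cite{S}, set
\[ |x|_n=\sup\{\sum_{j=1}^n\|E_jx\| : E_1<\cdots<E_n \mbox{ are intervals}\}. \]
Then $\|x\|\leq|x|_n\leq n\|x\|$. Let $Y$ be a subspace of $X$ and let $\eta>0$.
Choose in $Y$ a sequence equivalent to a block basis of $U_{1,2}$, pass to a
block basis of it, and perturb. We obtain a block basis $(z_i)$ in $V$ which is
equivalent to a block basis of $U_{1,2}$, and an operator $T:[z_i]\rightarrow Y$
with $\|Tz-z\|\leq\eta\|z\|$ for all $z\in[z_i]$.

Let $x=\sum x_i$ and $x'=\sum x_i'$ be given by lemma~\ref{L:block}. For any
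$E_1<\cdots<E_n$, at most $2n-1$ of the vectors $E_jx_i$ are nonzero. Hence
\[ |x|_n\leq 2n\leq4\|x\|, \qquad |x'|_n\geq n\geq\frac{\sqrt n}{2}\|x'\| . \]
Apply $T$ and let $\eta\rightarrow0$. It follows that $|\cdot|_n$ satisfies
(\ref{E:dist}) on $Y$ with $\lambda=\sqrt n/8$. \hfill $\Box$

\section{The space $X_U$} \label{S:space}
Let $\T$ be the set of finite sequences of positive integers, including the
empty one. Its elements are called {\em nodes}, and the elements of $\N^{\N}$
are called {\em branches}. We write $t\preceq s$ if $t$ is an initial segment of
$s$, and $t\prec s$ if it is a proper one. The initial segment of length $n$ of
a branch $\omega$ is $\omega|n$, and $t\cat j$ is $t$ followed by $j$.

\bigskip
\noindent
Fix a sequence $(g_j)\subseteq B_{U^*}$ such that the set $\{g_j:j\in\N\}$ is
symmetric and $\|y\|=\sup_jg_j(y)$ for all $y\in U$. Fix also integers
$0=\ell_0<\ell_1<\cdots$ and vectors $(u_n)$ such that, for every $i$, the set
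$\{u_n:\ell_{i-1}<n\leq\ell_i\}$ is a $2^{-i}$-net in the unit sphere of
$[e_1,\ldots,e_i]$.

\bigskip
\noindent
We work in the space of bounded functions from $\T$ to $U$, with the supremum
norm $\|\cdot\|_\infty$. For a node $t$ of length $n-1$ and $y\in U$, define
\[ (J_ty)(s)=\left\{ \begin{array}{ll}
 g_{s(n)}(y)\,u_n & \mbox{if } t\prec s, \\
 0 & \mbox{otherwise.} \end{array} \right. \]
Thus the step which $s$ takes after $t$ selects the functional applied to $y$.
For a branch $\omega$ and $a\in U$, define
\[ (R_\omega a)(s)=\sum\{a(i)e_i : \omega|\ell_i\prec s\}. \]
The maps $J_t$ and $R_\omega$ are linear isometries. Let $W$ be the closed
convex hull of all the sets $J_t(B_U)$ and $R_\omega(B_U)$, and let $L$ be the
closed linear span of $W$, with the norm $\|\cdot\|_\infty$. Since
$R_\omega e_i$ depends only on $\omega|\ell_i$, the space $L$ is separable.

\begin{Def} \label{D:X}
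For $m\in\N$ let $\alpha_m=2^mM(4^{-m})$, and let $\|\cdot\|_m$ be the
equivalent norm on $L$ given by the gauge of $\alpha_mW+2^{-m}B_L$. The space
$X_U$ consists of those $v\in L$ for which $\sum_m\|v\|_me_m$ converges in $U$,
with the norm
\[ \|v\|=\|\sum_m\|v\|_me_m\|_U . \]
\end{Def}

\noindent
$X_U$ is the diagonal of the $U$-sum of the spaces $(L,\|\cdot\|_m)$, so it is a
separable Banach space. With $K=\alpha_1+1$ we have
\begin{equation} \label{E:norms}
\|v\|_\infty\leq K\|v\|, \qquad \|v\|_m\leq\|v\|\leq\sum_j\|v\|_j, \qquad
\|v\|_m\leq2^m\|v\|_\infty .
\end{equation}
If $v\in W$ then $\|v\|\leq\sum1/\alpha_m\leq1$. So $J_t$ and $R_\omega$ are
isomorphic embeddings of $U$ into $X_U$, of norm at most one.

\bigskip
\noindent
Our main result is

\begin{Thm} \label{T:main}
The space $X=X_U$ has the following properties.
\begin{itemize}
\item[(1)] $X$ is $U$-saturated.
\item[(2)] For every $\lambda>0$ there is $c(\lambda)>0$ such that, if
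 $\rho\leq\|\cdot\|$ is a seminorm with $\sup_{S_Y}\rho\geq\lambda$ for every
 subspace $Y$, then $\inf_{S_Z}\rho\geq c(\lambda)$ for some subspace $Z$.
\item[(3)] $X$ is not sequentially arbitrarily distortable. For some $\delta>0$
 it has no asymptotic biorthogonal system with constant $\delta$.
\item[(4)] If $U=U_{1,2}$ then $X$ is arbitrarily distortable.
\end{itemize}
\end{Thm}

\noindent
It will be deduced from the next two statements.

\begin{Prop} \label{P:approx}
Let $k\in\N$ and $\varepsilon=4^{-k}$. Let $\omega$ be a branch, and let
$(y_n)\subseteq U$ satisfy $\|y_n\|\leq2$ and $g_{\omega(n)}(y_n)=1$ for all
$n$. If $a\in B_U$ is finitely supported and $\max_i|a(i)|\leq\varepsilon$, then
there is a finitely supported sequence of numbers $b_n\geq0$ with
$\sum b_n\leq M(\varepsilon)$ and
\[ \|R_\omega a-\sum_nb_nJ_{\omega|(n-1)}\,y_n\|\leq19\cdot2^{-k}. \]
\end{Prop}

\begin{Thm} \label{T:thin}
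Let $H$ be a subspace of $L$. Assume that for every $\delta>0$ there is $C$ with
\begin{equation} \label{E:absorb}
B_H\subseteq CW+\delta B_L .
\end{equation}
Then some subspace of $H$ embeds into $U$.
\end{Thm}

\noindent
{\bf Proof of theorem~\ref{T:main}} \\
{\bf (1)} Let $Y$ be a subspace of $X$. Suppose first that
$\|v\|\leq C\|v\|_\infty$ on $Y$. Then $Y$ is a subspace of $L$. By
(\ref{E:norms}), its $\|\cdot\|_\infty$-unit ball lies in
$2C(\alpha_mW+2^{-m}B_L)$ for every $m$, so theorem~\ref{T:thin} applies.

If there is no such $C$, choose $v_i\in S_Y$ with
$\|v_i\|_\infty\rightarrow0$. Then $\lim_i\|v_i\|_m=0$ for each $m$. A
subsequence of $(v_i)$ is therefore equivalent to a sequence of successive
blocks in the $U$-sum of the spaces $(L,\|\cdot\|_m)$. Such a sequence is
isometrically equivalent to a block basis of $(e_i)$.

\medskip
\noindent
{\bf (2)} Choose $k$ with $19K2^{-k}\leq\lambda/2$, and put
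\[ \varepsilon=4^{-k}, \qquad c=c(\lambda)=\frac{\lambda}{5KM(\varepsilon)} . \]
We claim that for some node $t$ we have $\rho(J_ty)\geq c$ for all $y\in S_U$.
Since $\|J_t\|\leq1$, we can then take $Z=J_t(U)$.

Suppose not. For every node $t$ choose $x_t\in S_U$ with $\rho(J_tx_t)<c$.
Define a branch $\omega$ by recursion: when $t=\omega|(n-1)$ is known, choose
$\omega(n)$ so that $g_{\omega(n)}(x_t)>1/2$, and set
$y_n=x_t/g_{\omega(n)}(x_t)$. Then $(y_n)$ is as in proposition~\ref{P:approx},
and $\rho(J_{\omega|(n-1)}\,y_n)\leq2c$ for all $n$.

Let $E_1<E_2<\cdots$ be intervals of length $M(\varepsilon)$, and let $U_0$ be
the closed span of the vectors $\sum_{i\in E_j}e_i$. By observation~\ref{O:M}
each of these vectors has norm greater than $1/\varepsilon$. Hence
$\max_i|a(i)|\leq\varepsilon$ for all $a\in B_{U_0}$. By
proposition~\ref{P:approx} and density,
\[ \rho(R_\omega a)\leq(19\cdot2^{-k}+2cM(\varepsilon))\,\|a\|
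 \qquad (a\in U_0). \]
Since $\|a\|=\|R_\omega a\|_\infty\leq K\|R_\omega a\|$, we get
$\rho\leq\lambda/2+2\lambda/5<\lambda$ on the unit sphere of the subspace
$R_\omega(U_0)$. This contradicts the hypothesis on $\rho$.

\medskip
\noindent
{\bf (3)} Let $|\cdot|_i$ and $\varepsilon_i$ be as in definition~\ref{D:seq},
and choose $C$ with $\|\cdot\|\leq C|\cdot|_1$. Fix $i\geq2$. Every subspace
contains $y$ with $|y|_i=1$ and $\|y\|\leq C|y|_1\leq C\varepsilon_1$. So (2)
applies to $|\cdot|_i$ with $\lambda=1/(C\varepsilon_1)$. Every subspace also
contains $z$ with $\|z\|\geq|z|_{i+1}=1$ and $|z|_i\leq\varepsilon_i$. Thus
$\varepsilon_i\geq c(\lambda)$ for all $i\geq2$, which is impossible.

Next let $(A_n,A_n^*)$ be an asymptotic biorthogonal system with constant
$\delta\leq1/2$, and let $\rho(x)=\sup\{|x^*(x)|:x^*\in A_1^*\}$. On the sphere
of every subspace, $\sup\rho\geq1/2$ because of $A_1$, and $\inf\rho\leq\delta$
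because of $A_2$. By (2), $\delta\geq c(1/2)$.

\medskip
\noindent
{\bf (4)} Combine (1) with theorem~\ref{T:crit}. \hfill $\Box$

\bigskip
\noindent
{\bf Proof of proposition~\ref{P:approx}} Assume $a\neq0$. Going from left to
right, end an interval as soon as the restriction of $a$ to it has norm at least
$\varepsilon$. This gives consecutive intervals $E_1<\cdots<E_r$ covering the
support of $a$, such that the numbers $c_j=\|E_ja\|$ satisfy
$0<c_j\leq2\varepsilon$ for all $j$ and $c_j\geq\varepsilon$ for $j<r$. By
observation~\ref{O:M}, $r\leq M(\varepsilon)$. In particular
$\sum c_j\leq M(\varepsilon)$.

Let $i_j=\max E_j$. Choose $n_j$ with $\ell_{i_j-1}<n_j\leq\ell_{i_j}$ and
$\|E_ja-c_ju_{n_j}\|\leq2^{-i_j}c_j$. Then $n_1<\cdots<n_r$ and
\begin{equation} \label{E:net}
\sum_j\|E_ja-c_ju_{n_j}\|\leq2\varepsilon .
\end{equation}
Put $v=\sum_jc_jJ_{\omega|(n_j-1)}\,y_{n_j}$ and $w=R_\omega a-v$. Clearly
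$w\in3M(\varepsilon)W$.

\bigskip
\noindent
{\bf Claim:} $\|w\|_\infty\leq8\varepsilon$.

\bigskip
\noindent
Indeed $w$ vanishes at the empty node. For any other node $s$, let $d$ be
maximal with $\omega|d\prec s$. The value of $J_{\omega|(n-1)}\,y_n$ at $s$ is
$u_n$ if $n\leq d$, has norm at most 2 if $n=d+1$, and is 0 if $n>d+1$. Together
with (\ref{E:net}) this gives
\[ \|v(s)-\sum_{n_j\leq d}E_ja\|\leq2\varepsilon+4\varepsilon . \]
Let $q\geq0$ be maximal with $\ell_q\leq d$, so that
$(R_\omega a)(s)=\sum_{i\leq q}a(i)e_i$. If $i_j\leq q$ then $n_j\leq d$, and if
$i_j\geq q+2$ then $n_j>d$. Therefore $(R_\omega a)(s)$ and
$\sum_{n_j\leq d}E_ja$ can differ only on the first interval $E_j$ with $i_j>q$.
Their difference has norm at most $2\varepsilon$, and the claim follows.

\bigskip
\noindent
For $m\leq k$ the claim gives $\|w\|_m\leq8\cdot4^{-k}2^m$. For $m>k$ we have
$\|w\|_m\leq3M(\varepsilon)/\alpha_m\leq3\cdot2^{-m}$. Summing over $m$ yields
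$\|w\|\leq16\cdot2^{-k}+3\cdot2^{-k}$. \hfill $\Box$

\bigskip
\noindent
For the proof of theorem~\ref{T:thin} we first describe the local behavior of
the functions in $L$. Let $\Tb=\T\cup\N^{\N}$ and, for a node $t$, let
$[t]=\{\xi\in\Tb:t\preceq\xi\}$. Identify each $\xi\in\Tb$ with the set of its
finite initial segments. This makes $\Tb$ a closed subset of $\{0,1\}^{\T}$,
hence a compact metrizable space. The clopen sets
\begin{equation} \label{E:nbhd}
[t]\setminus\bigcup_{1\leq j\leq n}[t\cat j] \qquad (t\in\T, \ n\geq0)
\end{equation}
form a base of its topology. For $v\in L$ and $s\in\T$ let
\[ \osc_s(v)=\sup\{\|v(s')-v(s)\|:s'\in\T, \ s\preceq s'\}. \]
Define seminorms $|\cdot|_\xi\leq\|\cdot\|_\infty$ on $L$, for $\xi\in\Tb$, by
\[ |v|_t=\|v(t)\|\vee\sup_j\|v(t\cat j)\| \quad (t\in\T), \qquad
 |v|_\omega=\lim_n\|v(\omega|n)\| \quad (\omega\in\N^{\N}). \]

\begin{Lem} \label{L:local}
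Let $v\in L$, $\xi\in\Tb$ and $\delta>0$.
\begin{itemize}
\item[(1)] The set $\{s\in\T:\osc_s(v)>\delta\}$ is finite. In particular
 $v(\omega)=\lim_nv(\omega|n)$ exists for every branch $\omega$.
\item[(2)] There is a neighborhood $O$ of $\xi$ such that
 $\|v(s)\|\leq|v|_\xi+\delta$ for all nodes $s\in O$.
\item[(3)] There are bounded operators $T_1,T_2,T_3:L\rightarrow U$ such that
 $|w|_\xi\leq\sum_i\|T_iw\|$ for all $w\in L$.
\end{itemize}
\end{Lem}

\noindent
{\bf Proof} The functions $J_ty$ and $R_\omega e_i$ span a dense linear subspace
$L_0$ of $L$.

\noindent
{\bf (1)} We have $\osc_s(J_ty)=0$ unless $s\preceq t$, and
$\osc_s(R_\omega e_i)=0$ unless $s\preceq\omega|\ell_i$. So (1) holds on $L_0$.
It extends to $L$ because $\osc_s$ is a seminorm bounded by $2\|\cdot\|_\infty$.

\noindent
{\bf (2)} By (1), for a branch $\xi$ we may take $O=[\xi|n]$ with $n$ large. For
a node $\xi=t$ we may take the set (\ref{E:nbhd}) with $n$ large.

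\noindent
{\bf (3)} For a branch, use the operator $w\mapsto w(\xi)$. Let $\xi=t$ be a
node of length $n-1$. Apart from the functions $J_ty$, each of the functions
spanning $L_0$ is constant on $\{t\cat j:j\in\N\}$. Hence for $w\in L_0$ there
are $x,y\in U$ with
\[ w(t\cat j)=x+g_j(y)u_n \mbox{ for all } j. \]
Since $\{g_j\}$ is symmetric and norming, $x$ and $y$ are uniquely determined
and have norm at most $\|w\|_\infty$. The operators $w\mapsto x$ and
$w\mapsto y$ therefore extend to $L$. Together with $w\mapsto w(t)$ they satisfy
(3). \hfill $\Box$

\bigskip
\noindent
A {\em segment}\/ is a pair $(s,s')$ of nodes with $s\preceq s'$. Segments are
called {\em disjoint}\/ if the corresponding sets $\{t:s\preceq t\prec s'\}$ are
pairwise disjoint. In the next two lemmas $H$ satisfies the hypothesis of
theorem~\ref{T:thin}. Its ball and sphere are taken in $\|\cdot\|_\infty$.

\begin{Lem} \label{L:segments}
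For every $\delta>0$ there is $r(\delta)\in\N$ such that, if $r\geq r(\delta)$
and $(s_l,s_l')_{l=1}^r$ are disjoint segments, then
\[ \nu(v)\equiv\frac1r\sum_{l=1}^r\|v(s_l')-v(s_l)\|\leq\delta
 \mbox{ for all } v\in B_H . \]
\end{Lem}

\noindent
{\bf Proof} Let $y,a\in B_U$. The difference $(J_ty)(s_l')-(J_ty)(s_l)$ vanishes
unless $s_l\preceq t\prec s_l'$, and in that case its norm is at most 1. Thus
$\nu(J_ty)\leq1/r$. Also
\[ (R_\omega a)(s_l')-(R_\omega a)(s_l)=E_la, \mbox{ where }
 E_l=\{i:s_l\preceq\omega|\ell_i\prec s_l'\}. \]
The sets $E_l$ are disjoint intervals, so
$\nu(R_\omega a)\leq\varepsilon+M(\varepsilon)/r$ for every $\varepsilon>0$. As
$\nu$ is a seminorm bounded by $2\|\cdot\|_\infty$, this estimate holds on all
of $W$. Choose $C>0$ with $B_H\subseteq CW+\frac\delta4B_L$. Then take
$\varepsilon=\delta/(4C)$ and $r(\delta)\geq M(\varepsilon)/\varepsilon$.
\hfill $\Box$

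\begin{Lem} \label{L:conc}
Let $\delta>0$, and let $(v_i)\subseteq S_H$ satisfy $\lim_i|v_i|_t=0$ for every
node $t$. After passing to a subsequence, there is a finite set
$\Psi\subseteq\Tb$ with the following properties.
\begin{itemize}
\item[(1)] If $O\supseteq\Psi$ is open, then for all large $i$ we have
 $\|v_i(s)\|\leq2\delta$ at every node $s\notin O$.
\item[(2)] $\limsup_i|v_i|_\xi\leq2\delta$ for every $\xi\notin\Psi$.
\end{itemize}
\end{Lem}

\noindent
{\bf Proof} Let $F_i$ be the finite set $\{s:\osc_s(v_i)>\delta\}$. Each maximal
element $s$ of $F_i$ begins a segment $(s,s')$ with
$\|v_i(s')-v_i(s)\|>\delta$. These segments are disjoint, since the maximal
elements are pairwise incomparable. By lemma~\ref{L:segments} there are fewer
than $r(\delta)$ of them. Passing to a subsequence, we may assume that the
maximal elements of $F_i$ are $t_i^1,\ldots,t_i^h$, with $h\geq0$ independent of
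$i$, and that each sequence $(t_i^j)_i$ converges in $\Tb$. Let $\Psi$ be the
set of limits.

Suppose that (1) fails. Along a further subsequence there are nodes $s_i$ with
$\|v_i(s_i)\|>2\delta$ which converge to a point $\xi\notin\Psi$. Take a
neighborhood $V$ of $\xi$ of the form (\ref{E:nbhd}) which misses $\Psi$. For
large $i$, the clopen set $V$ contains $s_i$ and no maximal element of $F_i$. It
follows that either $s_i=t$, or $s_i\in[t\cat j]\subseteq V$ for some $j$ with
$t\cat j\notin F_i$. In both cases $\|v_i(s_i)\|\leq|v_i|_t+\delta$. This is a
contradiction for large $i$.

For nodes $\xi$, (2) is part of the hypothesis. For a branch $\xi\notin\Psi$,
apply (1) to the complement of $[\xi|n]$, where $n$ is so large that $[\xi|n]$
misses $\Psi$. \hfill $\Box$

\bigskip
\noindent
{\bf Proof of theorem~\ref{T:thin}} Suppose that no subspace of $H$ embeds into
$U$. Then every operator from $H$ into a finite power of $U$ is strictly
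singular. By lemma~\ref{L:local} (3), any finite number of the seminorms
$|\cdot|_\xi$ can be made simultaneously as small as we wish on a vector of
$S_H$. So for every countable set $\Phi\subseteq\Tb$ there is a sequence
$(v_i)\subseteq S_H$ with $\lim_i|v_i|_\xi=0$ for all $\xi\in\Phi$.

\bigskip
\noindent
Let $r=r(1/20)$ and $\delta=1/r$. For $l=1,\ldots,r$ in turn, choose a sequence
$(v_i^l)_i\subseteq S_H$ with
\[ \lim_i|v_i^l|_\xi=0 \mbox{ for all }
 \xi\in\T\cup\Psi_1\cup\cdots\cup\Psi_{l-1}, \]
and then pass to the subsequence and the finite set $\Psi_l$ given by
lemma~\ref{L:conc}. Let $\xi\in\Psi_1\cup\cdots\cup\Psi_r$, and let $l_0$ be the
least index with $\xi\in\Psi_{l_0}$. Then $\limsup_i|v_i^l|_\xi\leq2\delta$ for
all $l\neq l_0$. This follows from lemma~\ref{L:conc} (2) if $l<l_0$, and from
the choice of the sequence if $l>l_0$. After discarding finitely many terms of
each sequence, we therefore have
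\begin{equation} \label{E:four}
\sum_{l=1}^r|v^l_{i_l}|_\xi\leq1+3\delta r=4
\mbox{ for all } \xi\in\Psi_1\cup\cdots\cup\Psi_r
\mbox{ and all } i_1,\ldots,i_r .
\end{equation}

\noindent
We now select vectors $w_l=v^l_{i_l}$, open sets $O_l$ and disjoint segments
$(s_l,s_l')$, for $l=1,\ldots,r$, so that
\begin{itemize}
\item[(a)] $\sum_{h<l}\|w_h(s)\|\leq5$ for all nodes $s\in O_l$,
\item[(b)] $\|w_l(s)\|\leq2\delta$ for all nodes $s\notin O_l$,
\item[(c)] $\|w_l(s_l')-w_l(s_l)\|\geq1/2$.
\end{itemize}
Assume this has been done for all $h<l$. By (\ref{E:four}) and
lemma~\ref{L:local} (2), there is an open set $O_l\supseteq\Psi_l$ satisfying
(a). Let $F$ be the finite set consisting of the empty node and all initial
segments of $s_1',\ldots,s_{l-1}'$. Take $i_l$ so large that (b) holds and
$|w_l|_t\leq1/4$ for all $t\in F$. Choose a node $s_l'$ with
$\|w_l(s_l')\|\geq3/4$. Then $s_l'\notin F$, and we let $s_l$ be its shortest
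initial segment outside $F$. The predecessor of $s_l$ belongs to $F$, so
$\|w_l(s_l)\|\leq1/4$ and (c) holds. The new segment is disjoint from the
earlier ones, because their nodes lie in $F$ and its nodes do not.

\bigskip
\noindent
For every node $s$ we have
\[ \sum_{l=1}^r\|w_l(s)\|\leq8 . \]
This is clear if all the terms are at most $2\delta$. Otherwise let $l$ be the
last index with $\|w_l(s)\|>2\delta$. Then $s\in O_l$ by (b), and by (a) the sum
is at most $5+1+2\delta r=8$.

Consequently $v_\sigma=\frac18\sum_l\sigma_lw_l$ belongs to $B_H$ for every
$\sigma\in\{-1,1\}^r$. By convexity and (c), the average over $\sigma$ of
$\|v_\sigma(s_l')-v_\sigma(s_l)\|$ is at least $1/16$ for each $l$. Hence
$\nu(v_\sigma)\geq1/16$ for some $\sigma$, where $\nu$ is formed from the
segments $(s_l,s_l')$. Since $r=r(1/20)$, this contradicts
lemma~\ref{L:segments}. \hfill $\Box$

\bigskip
\noindent
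Schlumprecht's norms $\lambda$-distort his space while being only
$\lambda$-equivalent to its norm \cite{S}. In our example no such linear bound
is possible.

\begin{Cor}
Let $U=U_{1,2}$. For $\lambda>1$ let $\kappa(\lambda)$ be the infimum of those
$\kappa$ for which some norm with
$\kappa^{-1}\|\cdot\|\leq|\cdot|\leq\|\cdot\|$ $\lambda$-distorts $X_U$. Then
$\kappa(\lambda)$ is finite for every $\lambda$, and
$\kappa(\lambda)/\lambda\rightarrow\infty$ as $\lambda\rightarrow\infty$.
\end{Cor}

\noindent
{\bf Proof} Finiteness is theorem~\ref{T:main} (4). Suppose such a norm exists
with $\kappa\leq C\lambda$. By (\ref{E:dist}), its supremum on the sphere of any
subspace is at least $\lambda/\kappa\geq1/C$. By theorem~\ref{T:main} (2), it
takes values in $[c(1/C),1]$ on the sphere of some subspace. Hence
$\lambda\leq1/c(1/C)$. \hfill $\Box$

\begin{Rmk}
$X_U$ is not reflexive.
\end{Rmk}

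\noindent
Indeed let $\omega$ and $(y_n)$ be as in proposition~\ref{P:approx}, and choose
$n_1<n_2<\cdots$ with $u_{n_k}\rightarrow e_1$. The bounded sequence
$v_k=J_{\omega|(n_k-1)}\,y_{n_k}$ tends to zero at every node, while
$v_k(\omega)\rightarrow e_1$. So it has no weak cluster point.

\bigskip
\noindent
Property (2) of theorem~\ref{T:main} comes from the way the subspaces $J_t(U)$
and $R_\omega(U)$ sit together in $X_U$, and it need not pass to subspaces. For
instance $X_{\ell_2}$ has it, while every subspace of $X_{\ell_2}$ contains a
copy of $\ell_2$, which is sequentially arbitrarily distortable. Thus the
following remains.

\bigskip
\noindent
{\bf Question} Does every arbitrarily distortable Banach space have a
sequentially arbitrarily distortable subspace? Is every separable reflexive
arbitrarily distortable space sequentially arbitrarily distortable?

\end{document}
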